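\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{openquestion}[theorem]{Open Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\newcommand{\rr}{\mathbf r}
\newcommand{\pp}{\mathbf p}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp forms of the extrinsic Dirichlet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fishman and Simmons proved that Dirichlet's theorem holds on certain sets $S\subset\R^d$, up to an unspecified constant, with approximants taken from outside $S$. We sharpen both their hypothesis and their conclusion. For real-analytic manifolds and for digit sets, the theorem holds if and only if $S$ contains no \emph{rational} line segment. For analytic curves and for quadrics the constant can be taken less than $1$. For analytic plane curves we find its optimal value, $0.8162\ldots$ On the other hand, no single constant works for all analytic hypersurfaces of $\R^4$. For self-similar sets we relax the open set condition to weak separation. We show that separation cannot be dropped, even for sets of arbitrarily small dimension, and that excluding only rational segments is not enough.
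\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\N$, $S\subset\R^d$ and $x\in S\setminus\Q^d$. By Dirichlet's theorem, the inequality
\begin{equation}\label{dir}
\Big\|x-\frac pq\Big\|\le\frac{C}{q^{1+1/d}}
\end{equation}
has infinitely many solutions $p/q\in\Q^d$ when $C=1$. Here $\|\cdot\|$ is the max norm. A solution is \emph{extrinsic} if $p/q\notin S$. The study of such solutions goes back to a question of Mahler \cite{Ma} about the Cantor set. Put
\[
c(x,S)=\liminf_{q\to\infty,\ p/q\notin S}q^{1/d}\|qx-p\| .
\]
Then \eqref{dir} has infinitely many extrinsic solutions if $C>c(x,S)$, and finitely many if $C<c(x,S)$.

Fishman and Simmons \cite[Theorem 1.1]{FS} proved that $c(\cdot,S)$ is bounded on compact subsets of $S$ when $S$ contains no line segment and is either a real-analytic manifold or a self-similar set with the open set condition. They also observed that the conclusion fails if $S$ contains a \emph{rational segment}, that is, a segment of a line defined over $\Q$. Later, Roy and Schleischitz \cite{RS} constructed points of the Cantor set with almost all convergents in the set. Schleischitz \cite{Sc} studied uniform extrinsic approximation, and stated a variant of the theorem for more general contractions which keeps the open set condition and the hypothesis on segments. For almost every point of a nondegenerate manifold, see \cite{FKMS}.

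The theorem of \cite{FS} raises three questions. Is it enough to exclude rational segments? Can the constant be taken equal to Dirichlet's? Is the open set condition needed? We answer all three.

\textbf{Conventions.} Manifolds are embedded submanifolds of $\R^d$, and segments are nondegenerate. We write $\dz{\cdot}$ for the distance to the nearest integer point. The notation $A\lesssim B$ means $A=O(B)$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\subsection{A necessary and sufficient condition}
A \emph{self-similar set} is the limit set $S$ of a finite family of contracting similarities $u_a$. No separation is assumed. For $0<r<1$, consider the compositions $u_\omega=u_{\omega_1}\circ\dots\circ u_{\omega_n}$ stopped as soon as the contraction ratio is at most $r$. We say that $S$ is \emph{weakly separated} if the number of distinct sets $u_\omega(S)$ meeting a ball of radius $r$ is bounded independently of $r$ and of the ball (cf.\ \cite{LN,Ze}). This follows from the open set condition by the usual volume count. It also holds for every \emph{digit set}
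\[
S=\Big\{\sum_{n\ge1}b^{-n}a_n: a_n\in D\Big\},\qquad b\ge2\text{ an integer},\quad D\subset\Z^d\text{ finite},
\]
whatever its overlaps, since each $u_\omega(S)$ then has the form $b^{-n}(S+m)$ with $m\in\Z^d$.

\begin{theorem}\label{Tmain}
Let $S\subset\R^d$ be one of the following:
\begin{itemize}
\item[(1)] a real-analytic manifold containing no rational segment;
\item[(2)] a digit set containing no rational segment;
\item[(3)] a weakly separated self-similar set containing no segment.
\end{itemize}
Then $x\mapsto c(x,S)$ is bounded on the irrational points of each compact subset of $S$, and it vanishes at singular vectors.
\end{theorem}

In cases (1) and (2) the hypothesis is also necessary, by the observation quoted above. An example not covered by \cite{FS} is the hyperboloid $z_1^2+z_2^2-z_3^2=3$. It is a union of lines, but none of them is rational, since the discriminant $3$ of the homogenized form is not a square.

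\subsection{The constant}
If a manifold has at most $N$ collinear points near $x$, the argument of \cite{FS} gives a constant of order $N^{1+1/d}$. Using the tangent space we obtain a much smaller one.

\begin{theorem}\label{Tconst}
Let $M\subset\R^d$ be a $C^1$ manifold of dimension $k$, with $1\le k<d$, and let $x\in M\setminus\Q^d$. Suppose that some neighborhood of $x$ in $M$ has at most $N\ge1$ rational points on any line. Then
\[
c(x,M)^d\le\tfrac12N^{k/d}.
\]
In particular $c(x,M)<1$ if $M$ is a real-analytic curve or a smooth quadric hypersurface containing no rational segment, or a strictly convex $C^1$ hypersurface.
\end{theorem}

On these manifolds, then, Dirichlet's inequality has infinitely many extrinsic solutions with no loss in the constant. In the plane we can give the exact value. Let
\[
\kappa=\sup_{\eta\in\R}\ \inf_{k\in\N}k^2\dz{k\eta}=0.44383\ldots
\]

\begin{theorem}\label{Tplane}
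The supremum of $c(x,M)$, over all real-analytic curves $M\subset\R^2$ containing no rational segment and all $x\in M\setminus\Q^2$, equals $\kappa^{1/4}=0.8162\ldots$
\end{theorem}

Without the restriction $p/q\notin M$ the optimal constant is at most $2/3$, by a theorem of Minkowski recalled in Section \ref{Sconst}. So the restriction has a real cost.

It is natural to hope that $C=1$, or at least some constant depending only on $d$, works for every analytic manifold in Theorem \ref{Tmain}. This is false.

\begin{theorem}\label{Tnouniv}
For every $C>0$ there exist a real-analytic hypersurface $M\subset\R^4$ containing no segment and a point $x\in M\setminus\Q^4$ with $c(x,M)\ge C$.
\end{theorem}

\subsection{The hypotheses on fractals}
Neither assumption in case (3) of Theorem \ref{Tmain} can be relaxed in the obvious way.

\begin{theorem}\label{Tfractal}
\textup{(a)} There exist self-similar sets $S\subset\R$ of arbitrarily small Hausdorff dimension, and irrational $x\in S$, with $c(x,S)=\infty$.

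\textup{(b)} Let $\psi:\N\to(0,\infty)$ satisfy $q\psi(q)\to0$. There exist a self-similar set $S\subset\R^2$ with the open set condition and no rational segment, and $x\in S\setminus\Q^2$, such that only finitely many $p/q\notin S$ satisfy $\|x-p/q\|\le\psi(q)$.
\end{theorem}

Taking $\psi(q)=q^{-1}/\log(2q)$ in (b) shows that even the exponent in \eqref{dir} can drop to $1$.

\textbf{Overview.} Section \ref{Sprelim} recasts the method of \cite{FS} in the form we need. Theorem \ref{Tmain} is proved in Section \ref{Smain}, and its case (3) is only a small modification of their argument. The main new work is in Sections \ref{Sconst}--\ref{Sfractal}, which prove the other four theorems in order. Section \ref{Sopen} lists what remains open.

\section{Preliminaries}\label{Sprelim}

Write vectors of $\R^{d+1}$ as $v=(y,s)$ with $y\in\R^d$. Call $v$ \emph{vertical} if $y=0$ and \emph{horizontal} if $s=0$. Put
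\[
g_t(y,s)=(e^{t/d}y,e^{-t}s),\qquad \nu(y,s)=\|y\|\,|s|^{1/d}.
\]
Then $\nu\circ g_t=\nu$ and $\nu(v)\le\|v\|^{1+1/d}$. Fix $x\notin\Q^d$ and let
\[
\Lambda_t=g_t\{(p-qx,q):(p,q)\in\Z^{d+1}\}.
\]
We denote successive minima for the max norm by $\lambda_i$, and use \cite{Ca} for the geometry of numbers. The vector $x$ is \emph{singular} exactly when $\lambda_1(\Lambda_t)\to0$ \cite{Da}.

A vector $v=(y,s)\in\Lambda_t$ with $s\ne0$ represents the rational point
\[
z(v)=p/q=x+e^{-t-t/d}\,y/s.
\]
Nonproportional vectors represent distinct points, and vectors in a common plane through $0$ represent collinear points.

\begin{lemma}\label{Lintr}
Let $c'<c(x,S)$, let $R>0$, and let $U$ be a neighborhood of $x$. For large $t$, every nonzero $v=(y,s)\in\Lambda_t$ with $\|v\|\le R$ and $\nu(v)\le c'$ has $s\neq0$ and $z(v)\in S\cap U$.
\end{lemma}

\begin{proof}
We have $\|p-qx\|\le Re^{-t/d}$. Since $x\notin\Q^d$, this forces $|q|\to\infty$ as $t\to\infty$, uniformly in $v$. Finally $|q|^{1/d}\|qx-p\|=\nu(v)\le c'$.
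\end{proof}

The next two statements come from \cite[\S2]{FS}. We have only localized them and kept track of $\lambda_2$.

\begin{lemma}\label{Lcross}
If $\Lambda$ is a unimodular lattice and $\lambda_1(g_t\Lambda)<\lambda_2(g_t\Lambda)$ for all large $t$, then $\Lambda$ has a nonzero vertical vector. In particular, $\lambda_1(\Lambda_t)=\lambda_2(\Lambda_t)\le1$ for arbitrarily large $t$.
\end{lemma}

\begin{proof}
For large $t$, the vector $v\in\Lambda$ for which $g_tv$ is shortest is unique up to sign. It is therefore locally constant in $t$, hence constant. Minkowski's theorem gives $\|g_tv\|\le1$ for all large $t$, so $v$ is vertical.
\end{proof}

A \emph{rough progression of length $N$} is a sequence of $N+1$ distinct rational points, in order on a line, whose consecutive distances differ from one another by a factor of at most $4$.

\begin{proposition}\label{Prough}
Suppose that $U$ is a neighborhood of $x$ and that $S\cap U$ contains no rough progression of length $N$. Let $\delta=\liminf_{t\to\infty}\lambda_2(\Lambda_t)$. Then
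\[
c(x,S)\le\big((2N+1)\delta\big)^{1+1/d}.
\]
Moreover $\delta\le1$, and $\delta=0$ if $x$ is singular.
\end{proposition}

\begin{proof}
The last sentence follows from Lemma \ref{Lcross}. Suppose that the inequality fails, and choose $\delta'>\delta$ with $((2N+1)\delta')^{1+1/d}<c(x,S)$. For arbitrarily large $t$ there are independent vectors $v=(y,s)$ and $v'=(y',s')$ in $\Lambda_t$, of norm at most $\delta'$, with $s,s'\ge0$. By Lemma \ref{Lintr}, the points $z(v+iv')$ with $N\le i\le2N$ lie in $S\cap U$. Their consecutive differences are
\[
e^{-t-t/d}\,\frac{sy'-s'y}{(s+is')(s+(i+1)s')}.
\]
The numbers $s+is'$ vary by a factor of at most $2$, so these points form a rough progression, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Tmain} (The hypothesis on segments)}\label{Smain}

By Proposition \ref{Prough}, it suffices to bound locally the length of rough progressions in $S$.

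\begin{proof}[Case \textup{(1)}]
Each point of $S$ is the center of a closed cube $B$ in which $S$ is the common zero set of finitely many functions analytic near $B$. The sets $S\cap B\cap L$, where $L$ ranges over all lines, form a definable family in the o-minimal structure $\R_{\mathrm{an}}$. In any such family the number of connected components is bounded \cite{DM}, say by $N$. If $L$ is rational, these components are points. A line through two rational points is rational, so $S\cap B$ has at most $N$ collinear rational points.
\end{proof}

\begin{proof}[Case \textup{(3)}]
Suppose that $S$ contains rough progressions $P_j$ whose lengths tend to infinity. Put $r_j=\diam P_j/(1+\diam S)$. By weak separation, $P_j$ is covered by a bounded number of sets $u_\omega(S)$ that meet it and have ratio comparable to $r_j$. Translate a point of $P_j$ to the origin and dilate by $1/r_j$. Along a subsequence, the rescaled $P_j$ converge in the Hausdorff metric to a segment, and the rescaled maps $u_\omega$ converge to similarities. So a segment is covered by finitely many similar copies of the closed set $S$. By Baire's theorem, $S$ contains a segment, a contradiction.
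\end{proof}

Case (2) follows from case (3) and the next lemma.

\begin{lemma}
A digit set which contains a segment contains a rational segment.
\end{lemma}

\begin{proof}
We may assume $d\ge2$. The set $X=S+\Z^d$ is closed and satisfies $bX\subset X$. It therefore contains arbitrarily long parallel segments, hence a line, hence (by Kronecker's theorem) a line of rational direction. After a change of coordinates in $\mathrm{GL}_d(\Z)$, this line is $\R\times\{z\}$ with $z\in[0,1]^{d-1}$.

For any $z=\sum_{n\ge1}b^{-n}e_n$ with $e_n\in\{0,\dots,b-1\}^{d-1}$, put $k_n=\sum_{i\le n}b^{n-i}e_i$ and
\[
\mathcal P_n=\big\{(b^nX-(j,k_n))\cap[0,1]^d:\ j\in\Z\big\}.
\]
Since $X$ is closed, $\R\times\{z\}\subset X$ if and only if no $\mathcal P_n$ contains the empty set. Since $b^nX$ is a union of integer translates of $S$, there are only finitely many possibilities for $\mathcal P_n$. Also
\[
\mathcal P_{n+1}=\{(bP-(i,e_{n+1}))\cap[0,1]^d:\ P\in\mathcal P_n,\ 0\le i<b\}
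\]
is determined by $\mathcal P_n$ and $e_{n+1}$.

For our line, choose $m<n$ with $\mathcal P_m=\mathcal P_n$. Keep the digits $e_1,\dots,e_m$ and then repeat $e_{m+1},\dots,e_n$ forever. This gives a rational line in $X$. By Baire's theorem, some integer translate of $S$ contains a segment of it.
\end{proof}

\section{Proof of Theorem \ref{Tconst} (An explicit constant for manifolds)}\label{Sconst}

We begin with Minkowski's bound. If $\varrho^{d+1}=(d/(d+1))^d$, the convex body $d\|y\|+|s|\le(d+1)\varrho$ has volume $2^{d+1}$. By the inequality of arithmetic and geometric means, every unimodular lattice therefore contains a vector $v$ with
\begin{equation}\label{mink}
0<\|v\|\le d+1,\qquad \nu(v)\le d/(d+1).
\end{equation}
Since $(d/(d+1))^d\le1/2$, we may assume that $c:=c(x,M)>d/(d+1)$.

By Proposition \ref{Prough}, $c$ is finite and $\delta=\liminf\lambda_2(\Lambda_t)$ is positive. By Lemma \ref{Lcross} and Mahler's compactness criterion, there are $t_j\to\infty$ such that $\Lambda_{t_j}$ converges to a unimodular lattice $\Lambda$. For every $t$ we have $\lambda_2(g_t\Lambda)\ge\delta$. Let $T\subset\R^d$ be the linear tangent space of $M$ at $x$. Call a nonzero vector $v\in\Lambda$ \emph{good} if $\nu(v)<c$.

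\begin{lemma}\label{Lgood}
\textup{(a)} Every good vector lies in $T\times\R$.

\textup{(b)} A plane through $0$ contains at most $N$ pairwise nonproportional good vectors.

\textup{(c)} There are good vectors $(y,s)$ with $\|y\|$ arbitrarily small, and good vectors with $|s|$ arbitrarily small.

\textup{(d)} $\Lambda$ has a nonzero vertical vector.
\end{lemma}

\begin{proof}
Write $\Lambda_{t_j}=h_j\Lambda$, where the linear maps $h_j$ tend to the identity. If $v=(y,s)$ is good, Lemma \ref{Lintr} shows that the points $z(h_jv)$ eventually lie in $M$ and tend to $x$. If $y\ne0$, the directions of $z(h_jv)-x$ tend to that of $\pm y$. This gives (a). In the same way, $N+1$ vectors violating (b) would give $N+1$ collinear rational points of $M$ arbitrarily close to $x$. For (c), apply \eqref{mink} to $g_t\Lambda$ and let $t\to\pm\infty$.

For (d), let $W$ be the span of the good vectors and let $m=\dim W$. By (a), $m\le k+1\le d$. If $W$ did not contain the vertical axis, then $\|y\|$ would be bounded below on the nonzero points of $\Lambda\cap W$, contrary to (c). So $W$ contains that axis. Hence $g_t$ preserves $W$ and multiplies the covolume of $\Lambda\cap W$ by $e^{((m-1)/d-1)t}$, which tends to $0$. Thus $\lambda_1(g_t\Lambda)\to0$ while $\lambda_2(g_t\Lambda)\ge\delta$, and Lemma \ref{Lcross} applies.
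\end{proof}

These properties are invariant under $g_t$, so we may assume that $w=(0,1)$ is a primitive vector of $\Lambda$. It is good. The projection $\Gamma$ of $\Lambda$ to $\R^d$ is a unimodular lattice. Its successive minima $\mu_i$ satisfy $\mu_1\cdots\mu_d\le1$, by Minkowski's second theorem. The lifts of $y\in\Gamma$ to $\Lambda$ have the form $(y,\eta+j)$, $j\in\Z$.

Take $y\in\Gamma$ with $\|y\|=\mu_1$. At least $N$ of its lifts have $|\eta+j|\le N/2$. Together with $w$ they form $N+1$ pairwise nonproportional vectors in a plane, so one of them is not good. Hence
\[
2c^d\le N\mu_1^d.
\]
Next, there is $y\in\Gamma\setminus T$ with $\|y\|\le\mu_{k+1}$. Its lift with $|s|\le1/2$ is not good, so
\[
2c^d\le\mu_{k+1}^d.
\]
Raising these inequalities to the powers $k$ and $d-k$ and multiplying, we get
\[
(2c^d)^d\le N^k\big(\mu_1^k\mu_{k+1}^{d-k}\big)^d\le N^k,
\]
which is the required bound.

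For the quadrics and the strictly convex hypersurfaces we may take $N=2$, and $2^{k/d}<2$. For an analytic curve we claim that $N=3$ is admissible; this suffices since $3^{1/d}<2$. Near $x$ the curve is a graph $(t,f_2(t),\dots,f_d(t))$ over one coordinate. If every $f_i$ is affine, it lies in an irrational line and has at most one rational point. Otherwise some $f_i''$ has at most one zero on a small interval, and Rolle's theorem rules out four collinear points. \qed

\section{Proof of Theorem \ref{Tplane} (The optimal constant for plane curves)}

We first check the numerical value of $\kappa$. Suppose that $\eta\in[0,1/2]$ has $\kappa':=\inf k^2\dz{k\eta}>162/365$. The cases $k=1,2$ give $\kappa'\le\eta\le\frac12-\frac{\kappa'}8$. This forces $|\eta-\frac49|<\kappa'/729$, contradicting the case $k=9$. So $\kappa\le162/365<0.44384$. Conversely, for $\eta=[0;2,3,1,19,2,2,2,\dots]$, inspection of the convergent denominators $1,2,7,9,178,\dots$ shows that the infimum equals $\eta>0.44383$.

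\subsection{The upper bound}
We may assume $c>2/3$, and we keep the notation of Section \ref{Sconst} with $d=2$, $k=1$, $N=3$. All good vectors lie in the plane $T\times\R$, hence on at most three lines through $0$. By Lemma \ref{Lgood}(c), one of them is horizontal.

Let $y\in\Gamma$ have norm $\mu_1$, with lift $(y,\eta)$, $0\le\eta<1$. If $\mu_1<c$, then $w$, $(y,\eta)$ and $(y,\eta-1)$ are good. A fourth good direction is given by $(y,1)$ if $\eta=0$, and by the horizontal one if $\eta>0$. This is impossible, so $c\le\mu_1$.

Now take $y\in\Gamma\setminus T$ with $\|y\|\le\mu_2$, and a lift $(y,\eta)$. No lift of a nonzero multiple of $y$ is good, so $c^2\le\mu_2^2\,j^2\dz{j\eta}$ for all $j\in\N$. Hence $c^2\le\kappa\mu_2^2$, and
\[
c^4\le\kappa\mu_1^2\mu_2^2\le\kappa.
\]

\subsection{The lower bound}
Fix $0<c<\kappa^{1/4}$. Choose $\alpha$ and $\eps\in(0,1)$ with $(1+\eps)c<\alpha<\kappa^{1/4}$. Choose $\eta_0\in(0,1)$ with $\kappa_0:=\inf k^2\dz{k\eta_0}>\alpha^4$. Let $F\subset\Q^2$ be finite. We call $u\in F$ \emph{admissible for $F$} if
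\[
q\|p-qu\|^2>c^2\qquad\text{for all }(p,q)\in\Z^2\times\N\text{ with }p/q\notin F.
\]

\begin{lemma}\label{Lstep}
Let $u$ be admissible for $F$, and let $J\subset(-\eps,\eps)$ be a nonempty open interval. Arbitrarily close to $u$, and to its right, there is $u'\in\Q^2$ which is admissible for $F\cup\{u'\}$ and for which $u'-u$ has slope in $J$.
\end{lemma}

\begin{proof}
Write $u=p_0/q_0$ in lowest terms. The lattice $\Z^2+\Z u$ has covolume $1/q_0$. It has a basis $f,f'$ with slopes in $J$ and first coordinates $0<f_1<f_1'$. Let $b_m/a_m$ be the convergents of $\eta_0$. All asymptotics below are for $m\to\infty$. Put
\[
h=a_{m-1}f+a_mf',\qquad h^*=b_{m-1}f+b_mf',\qquad H=h_1,\qquad \eta=h_1^*/H .
\]
Then $h,h^*$ is a basis, $h$ has slope in $J$, and $H\asymp a_m$. The first $m$ partial quotients of $\eta$ are those of $\eta_0$, and its next complete quotient is $f_1'/f_1>1$. We claim that for large $m$,
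\begin{equation}\label{eta}
\dz{k\eta}\ge\frac1{2a_m}\quad\text{and}\quad k^2\dz{k\eta}\ge\alpha^4\qquad(0<|k|<a_m).
\end{equation}
Indeed, if $a_i\le|k|<a_{i+1}\le a_m$, then $\dz{k\eta}\ge1/(a_i+a_{i+1})$. This gives the first inequality. Since $a_{i+1}\le a_i^2/\kappa_0$, it also gives the second once $a_i$ exceeds a fixed bound. For the finitely many remaining $k$, use $\eta\to\eta_0$.

Choose $(p',q')\in\Z^3$ with $p'-q'u=h$ and $q'=(q_0H/\alpha)^2+O(q_0)$. Put $u'=p'/q'=u+h/q'$, so that $u'\to u$.

Suppose that for arbitrarily large $m$ there is $p/q\notin F\cup\{u'\}$ such that $z=p-qu'$ satisfies $q\|z\|^2\le c^2$. Since $u$ is admissible, $q\to\infty$, and so $z\to0$. Write $p-qu=jh+kh^*$, so that
\[
z=(j-q/q')h+kh^*.
\]

If $k=0$, then $(p,q)=j(p',q')+i(p_0,q_0)$ with nonzero integers $i,j$, and $\|z\|=|i|q_0H/q'$. Hence $|i|q_0=o(q')$ and $q\ge(1-o(1))q'$. This gives $q\|z\|^2\ge(1-o(1))\alpha^2$, a contradiction.

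If $k\neq0$, then
\[
|k|/q_0=|\det(z,h)|\le(1+\eps)H\|z\|.
\]
So $k=o(a_m)$ and \eqref{eta} applies. The first coordinate of $z$ is $H(j+k\eta-q/q')$, whence
\[
q/q'\ge\dz{k\eta}-o(1/H)=(1-o(1))\dz{k\eta}.
\]
Therefore
\[
q\|z\|^2\ge(1-o(1))\frac{q'\,k^2\dz{k\eta}}{(1+\eps)^2q_0^2H^2}\ge(1-o(1))\frac{\alpha^2}{(1+\eps)^2},
\]
again a contradiction.
\end{proof}

We now interpolate, by the classical method of St\"ackel. Start with $x_0=(0,0)$, which is admissible for $\{x_0\}$, and with $f_0=0$. We construct points $x_n$, admissible for $\{x_0,\dots,x_n\}$, with first coordinates $0=t_0<t_1<\dots<1$, and polynomials
\[
f_{n+1}(t)=f_n(t)+\beta_n\prod_{j\le n}(t-t_j),\qquad 0<|\beta_n|<\eps\,4^{-n-1},
\]
such that the graph of $f_n$ contains $x_0,\dots,x_n$.

The bounds on the $\beta_j$ keep $|f_n'|<\eps/2$ on $[0,1]$. If $x_{n+1}$ is close to $x_n$ and $x_{n+1}-x_n$ has slope $\sigma$, the required coefficient is
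\[
\beta_n=\frac{\sigma-f_n'(t_n)+o(1)}{\prod_{j<n}(t_n-t_j)}.
\]
So the induction continues if we apply Lemma \ref{Lstep} with a short interval $J$ very near $f_n'(t_n)$ but at positive distance from it.

The limit $f=\lim f_n$ is analytic on $(-2,2)$. Its graph $M$ contains every $x_n$ and their limit $x$. It contains no segment, because $x_0,x_1,x_2$ are not collinear. Passing to the limit gives $q\|p-qx\|^2\ge c^2$ whenever $p/q$ is not one of the $x_n$. Since $x$ is not one of the $x_n$, it follows that $x\notin\Q^2$ and $c(x,M)\ge c$. \qed

\section{Proof of Theorem \ref{Tnouniv} (There is no universal constant)}

We construct a point whose solutions of \eqref{dir} eventually lie on finitely many analytic curves. These curves will be so close to a hyperplane that a smooth analytic hypersurface contains them all. The arithmetic input is an averaging argument of the kind used by Korobov for good lattice points.

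\begin{lemma}\label{Lkor}
There is an absolute constant $\kappa_1>0$ with the following property. If $P$ is a large prime, then every cube of side $R=P^{19/20}$ in $\R^3$ contains $\mm\in\Z^3$ such that
\begin{equation}\label{kor}
\dz{k\mm/P}\ge\kappa_1P^{-1/12}k^{-1/4}\qquad\text{for all }k\in\N\text{ with }P\nmid k.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $k<P$. Let $\eps_k$ be the right side of \eqref{kor}, with $\kappa_1\le1/4$. Let $n_k$ count the points of the lattice $\{(j,l):l\equiv kj \pmod P\}$ in the rectangle $|j|\le R$, $|l|\le2\eps_kP$. Taking differences in each coordinate shows that at most $n_k^3$ points of the cube fail at $k$.

Let $\lambda(k)$ be the first minimum of this lattice with respect to the rectangle. By Minkowski's second theorem,
\[
n_k\lesssim1+\lambda(k)^{-1}+R\eps_k.
\]
If $\lambda(k)<1$, it is attained at a point $(j,l)$ with $0<|j|,|l|<P$. This point determines $k$, and $\lambda(k)^{-3}\le2R^2P^{11/12}/(j^2|l|)$. Hence
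\[
\sum_{k<P}n_k^3\lesssim P+R^2P^{11/12}\log P+\kappa_1^3R^3.
\]
If $\kappa_1$ is small and $P$ is large, the left side is less than the number of integer points in the cube.
\end{proof}

\subsection{Construction of the point}
Given $C$, we choose in this order a small $\alpha>0$, a large integer $b$, and a small $\tau_1$ with $1/\tau_1\in\N$. Put
\[
A=b^2,\qquad a=A+4,\qquad K=\lfloor A^2/20\rfloor,\qquad \tau_{n+1}=\tau_n^A.
\]
For a power series $f$, let $|f|_1$ be the sum of the norms of its coefficients. The polynomials $\omega_{n,k}(\tau)=\prod_{j=1}^n(1-(\tau/\tau_j)^k)$, with $\omega_{0,k}=1$, satisfy
\[
|\omega_{n,k}|_1\le2\tau_n^{-k(1+2/A)}\quad(n\geq1),\qquad \tfrac12\le\omega_{n,k}\le1\text{ on }[0,\tau_{n+1}].
\]

\emph{The first coordinate.} We construct coprime integers $p_n,q_n$ and polynomials $h_n,f_n$ in $\tau^a$ such that
\[
q_j=\tau_j^{-4}h_n(\tau_j),\qquad p_j/q_j=f_n(\tau_j)\qquad(j\le n),
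\]
and $|h_{n+1}-h_n|_1,\ |f_{n+1}-f_n|_1\le\tau_n$. Start with
\[
p_1=1,\qquad q_1=\tau_1^{-4},\qquad h_1=1,\qquad f_1=1/q_1+\alpha(\tau_1^a-\tau^a).
\]
At stage $n$ put
\[
\hat q=\tau_{n+1}^{-4}h_n(\tau_{n+1}),\qquad \hat\rho=f_n(\tau_{n+1})-f_n(\tau_n)\asymp\alpha\tau_n^a,\qquad Y=\hat\rho q_n\hat q\asymp\alpha\tau_n^{-3A}.
\]
By Ingham's theorem \cite{In}, the interval $[Y,Y+Y^{19/20}]$ contains a prime for all large $Y$; choose such a prime $P_n$. It exceeds $q_n$. Choose $q_{n+1}$ within $2q_n$ of $\hat q$, not divisible by $P_n$, with $q_{n+1}p_n\equiv-P_n\pmod{q_n}$. Define $p_{n+1}$ by
\[
q_np_{n+1}-q_{n+1}p_n=P_n.
\]
Then $p_{n+1}$ and $q_{n+1}$ are coprime, and
\[
\rho_n:=\frac{p_{n+1}}{q_{n+1}}-\frac{p_n}{q_n}=\frac{P_n}{q_nq_{n+1}}=\hat\rho\,\big(1+O(P_n^{-1/20})\big).
\]
The values of $h_n$ and $f_n$ at $\tau_{n+1}$ thus need corrections of size $O(\tau_n^{4A-4})$ and $O(\tau_n^{a+3A/20})$. We make them by adding multiples of $\omega_{n,a}$. Since $|\omega_{n,a}|_1\le2\tau_n^{-a-3}$, the added polynomials have norm at most $\tau_n$.

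The limits $h$ and $f$ are analytic in the unit disc, with $h(0)\neq0$ and
\[
f(\tau)=f(0)-\alpha'\tau^a+O(\tau^{2a}),\qquad\alpha'>0.
\]
With absolute implied constants,
\begin{equation}\label{sizes}
q_n\asymp\tau_n^{-4},\qquad P_n\asymp\alpha\,q_{n+1}^{3/4}.
\end{equation}

\emph{The other three coordinates.} We construct $\pp_n\in\Z^3$ and analytic maps $F_n$ with $F_n(\tau_j)=\pp_j/q_j$ for $j\le n$. Start with
\[
\pp_1=0,\qquad F_1=(\tau^{a+1}-\tau_1^{a+1},\ \tau^{a+b}-\tau_1^{a+b},\ 0).
\]
At stage $n$ put $\rr_n=(p_n,\pp_n,q_n)$, and choose $\rr_n^*=(p^*,\mathbf 0,q^*)$ with $q_np^*-q^*p_n=1$. Every $\rr=(p,\pp,q)\in\Z^5$ is uniquely
\begin{equation}\label{basis}
\rr=t\rr_n+k\rr_n^*+(0,\mm,0),\qquad t\in\Z,\quad\mm\in\Z^3,\quad k=q_np-qp_n.
\end{equation}
For $\rr_{n+1}$ we have $k=P_n$, the integer $t$ is already determined, and $\mm$ equals $\mm_n:=\pp_{n+1}-t\pp_n$. By Lemma \ref{Lkor}, we can choose $\pp_{n+1}$ within $P_n^{19/20}$ of $q_{n+1}F_n(\tau_{n+1})$ so that $\mm_n$ satisfies \eqref{kor} with $P=P_n$. Put
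\[
F_{n+1}=F_n+(f-f(\tau_n))\,\omega_{n-1,K}\,\mathbf s_n,
\]
where $\mathbf s_n\in\R^3$ is chosen to give the right value at $\tau_{n+1}$. Then
\[
\|\mathbf s_n\|\lesssim q_nP_n^{-1/20}\lesssim\tau_n^{3A/20-4},\qquad|\omega_{n-1,K}|_1\le2\tau_n^{-A/10}.
\]
So $|F_{n+1}-F_n|_1\le\tau_n$. The limit $F$ is analytic. With $\mathbf s=\sum\mathbf s_n$ we have $\|\mathbf s\|\le1/2$ and
\begin{equation}\label{flat}
F(\tau)=F(0)+(f(\tau)-f(0))\mathbf s+(\tau^{a+1},\tau^{a+b},0)+O(\tau^K).
\end{equation}

Let $X=(f,F)$, $x=X(0)$ and $x_n=X(\tau_n)=(p_n,\pp_n)/q_n$. Since $0<\|x-x_n\|\lesssim q_n^{-a/4}$, we have $x\notin\Q^4$.

\subsection{Its good approximations}

\begin{lemma}\label{Lclass}
If $\alpha$ is small in terms of $C$, there is $N_0$, depending only on $C$ and $\alpha$, with the following property. All but finitely many solutions of \eqref{dir} are either points $x_n$, or points represented by $i\rr_n+j\rr_{n+1}$ with $1\le|i|,j\le N_0$.
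\end{lemma}

\begin{proof}
Let $\rr=(p,\pp,q)$ represent a solution with $q$ large. Choose $n$ with $q_n^5\le q<q_{n+1}^5$, and write $P=P_n$. Since $q\|x-x_{n+1}\|\lesssim q^{1-a/20}$, the vector $z=(z_1,z')=(p,\pp)-qx_{n+1}$ satisfies $\|z\|\le2Cq^{-1/4}$. In the notation of \eqref{basis},
\[
|k-qP/q_{n+1}|=q_n|z_1|<1/2,\qquad\text{so}\qquad 0\le k\le2qP/q_{n+1}.
\]
Let $(1,\sigma_n)$ be the direction of $x_{n+1}-x_n$. By \eqref{flat} we have $\sigma_n\to\mathbf s$, so $\|\sigma_n\|\le1$ for large $n$. We claim that
\[
\mm-k\mm_n/P=z'-z_1\sigma_n.
\]
Indeed, both sides are linear in $\rr$, vanish at $\rr_n$ and $\rr_{n+1}$, and send $(0,\mm,0)$ to $\mm$. So this vector has norm at most $4Cq^{-1/4}$.

If $P\nmid k$, then \eqref{kor} and \eqref{sizes} give
\[
4Cq^{-1/4}\ge\kappa_1P^{-1/12}(2qP/q_{n+1})^{-1/4}\gtrsim\alpha^{-1/3}q^{-1/4},
\]
with an absolute constant. This is false for small $\alpha$.

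Hence $k=jP$ with $j\ge0$. The small integer vector $\mm-j\mm_n$ must vanish, so $\rr=i\rr_n+j\rr_{n+1}$ with $i\in\Z$. If $ij=0$, the solution is $x_n$ or $x_{n+1}$. Otherwise
\[
|z_1|=|i|P/q_{n+1}\asymp\alpha|i|\,q_{n+1}^{-1/4},\qquad q\ge jq_{n+1}/2.
\]
Thus $\alpha|i|j^{1/4}\lesssim C$.
\end{proof}

\subsection{Construction of the hypersurface}
Let $B=\{i/j:1\le|i|,j\le N_0\}$ and $N=\#B$. These do not depend on $b$. For $\beta=i/j$, the vector $i\rr_n+j\rr_{n+1}$ represents the point $X_\beta(\tau_n)$, where
\[
X_\beta(\tau)=\frac{\beta\theta(\tau)X(\tau)+X(\tau^A)}{1+\beta\theta(\tau)},\qquad\theta(\tau)=\tau^{4A-4}\frac{h(\tau)}{h(\tau^A)}.
\]
We also write $X_0$ for $X$ itself. It suffices to find a hypersurface without segments which contains the germs $X_\beta$ for all $\beta\in B\cup\{0\}$.

Put $a'=5A$. By \eqref{flat}, a real affine change of coordinates moves $x$ to $0$ and gives $X_\beta=(\gamma_\beta,\chi_\beta)$ with $\chi_\beta=O(\tau^K)$. Here the curves $\gamma_\beta$ in $\R^3$ have leading terms
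\[
\gamma_0\sim(\tau^a,\tau^{a+1},\tau^{a+b}),\qquad\gamma_\beta\sim\beta\,(\tau^{a'},\tau^{a'+1},\tau^{a'+b})\quad(\beta\in B).
\]

\begin{lemma}
If $b$ is large in terms of $N$, there is an analytic germ $\phi$ at $0\in\R^3$ with $\phi\circ\gamma_\beta=\chi_\beta$ for all $\beta\in B\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\R\{z_1,z_2,z_3\}$, with maximal ideal $\mathfrak m$. We consider restriction either to $\gamma_0$ alone or to all the $\gamma_\beta$, $\beta\in B$. It maps $\mathcal O$ to a product $\mathcal R$ of copies of $\R\{\tau\}$. By Weierstrass division, $\mathcal R$ is a finite $\R\{z_1\}$-module.

Let $I\subset\mathcal R$ be the image of an ideal of $\mathcal O$. Suppose that $\tau^n\mathcal R\subset I+\tau^{n+1}\mathcal R$ for all $n\ge n_0$. Then $\tau^{n_0}\mathcal R\subset I+z_1\tau^{n_0}\mathcal R$, so $\tau^{n_0}\mathcal R\subset I$ by Nakayama's lemma. We apply this twice. The monomial $z_1^{k-j-l}z_2^jz_3^l$ has order $ka+j+lb$ on $\gamma_0$. On $\gamma_\beta$ it has order $ka'+j+lb$ and leading coefficient $\beta^k$.

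(i) Every integer in $[0,a)$ is $j+lb$ with $j,l\ge0$ and $j+l\le2b$. So for $k\ge2b$, every series of order at least $ka$ is the restriction to $\gamma_0$ of an element of $\mathfrak m^k$.

(ii) Let $n\ge n_0:=((5N+1)b+N)a'$, and let $k$ be any of the $N$ largest integers with $ka'\le n$. Then $n-ka'<5Nb^2$, so $n-ka'=j+lb$ with $j+l\le(5N+1)b\le k$. We obtain $N$ monomials of consecutive degrees $k$, each of order $n$ on every $\gamma_\beta$, $\beta\in B$. The Vandermonde matrix $(\beta^k)$ is invertible. So every $N$-tuple of series of order at least $n_0$ is the restriction of an element of $\mathcal O$.

By (i), there is $\phi_0\in\mathfrak m^{\lfloor K/a\rfloor}$ with $\phi_0\circ\gamma_0=\chi_0$. On each $\gamma_\beta$, $\beta\in B$, its order is at least $a'\lfloor K/a\rfloor\ge K$.

Next, $z_3^{2b}$ has order $2ba+2A\ge(2b+1)a$ on $\gamma_0$. By (i), some $G\in z_3^{2b}+\mathfrak m^{2b+1}$ vanishes on $\gamma_0$. On each $\gamma_\beta$, $\beta\in B$, the order of $G$ is exactly $2ba'+2A$, because this number is less than $(2b+1)a'$.

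Since $K\asymp b^4$, while $n_0$ and $(2b+1)a'$ are $O(Nb^3)$, the series $(\chi_\beta-\phi_0\circ\gamma_\beta)/(G\circ\gamma_\beta)$ have order at least $n_0$. By (ii) they are the restrictions of some $\phi_1\in\mathcal O$. Take $\phi=\phi_0+G\phi_1$.
\end{proof}

It remains to remove segments. For $\beta\in B\cup\{0\}$ and $i=2,3$, let
\[
W_{\beta,i}(z_1,z_i)=\prod_\tau\big(z_i-\gamma_{\beta,i}(\tau)\big),
\]
where $\tau$ runs over the small complex roots of $\gamma_{\beta,1}(\tau)=z_1$. This function is real-analytic near $0$. Its zeros lie on the image of a small closed disc under $(\gamma_{\beta,1},\gamma_{\beta,i})$. That image meets each line in a finite set, since $1,\gamma_{\beta,1},\gamma_{\beta,i}$ are linearly independent. Hence
\[
G_0=\prod_\beta\big(W_{\beta,2}^2+W_{\beta,3}^2\big)
\]
vanishes on all our curves, and in a small ball it has only finitely many zeros on each line.

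Let $M$ be the graph of $\phi+\pi G_0$ over this ball, where $\pi$ is a polynomial of degree at most $6$. A line containing a segment of $M$ can be parametrized by one of $z_1,z_2,z_3$, and is then given by six real parameters. The segment has seven points at which this coordinate is rational and $G_0\ne0$. Requiring seven such points to lie on $M$ imposes seven independent affine conditions on $\pi$. So the $\pi$ for which $M$ contains a segment lie in countably many smooth images of manifolds of dimension less than that of the space of polynomials. They form a null set, and we choose $\pi$ outside it. By Lemma \ref{Lclass}, $c(x,M)\ge C$. \qed

\section{Proof of Theorem \ref{Tfractal} (Two self-similar counterexamples)}\label{Sfractal}

\subsection{Overlapping sets of small dimension}
Fix a large integer $b$. Let $\lambda=\sum_{i\ge1}b^{-4^i}$ and
\[
Z=\Big\{\sum_{n\ge0}(\epsilon_n+\epsilon_n'\lambda)b^{-n}:\ \epsilon_n,\epsilon_n'\in\{0,\pm1\}\Big\}.
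\]
This is a self-similar set of dimension at most $\log9/\log b$. Lacunary translation parameters are a known source of overlaps; see \cite{BG}. We need them to give exact containment. Call a finite or infinite sum $\sum_{k\ge1}\pm b^{-P_k}$ \emph{sparse} if the $P_k$ are integers with $P_k\ge16^k$. Repetitions among the $P_k$ are allowed.

\begin{lemma}\label{Lsparse}
Every sparse sum lies in $Z$.
\end{lemma}

\begin{proof}
For $j_k\in\{1,\dots,2k\}$ put $n_k=P_k-4^{j_k}\ge0$ and $A_k=\{n_k+4^i:i\ge1,\ i\ne j_k\}$. Then
\[
b^{-P_k}=\lambda b^{-n_k}-\sum_{m\in A_k}b^{-m}.
\]
It suffices to choose the $j_k$ so that the $A_k$ are pairwise disjoint, for then the $n_k$ are distinct too.

If $A_k$ meets $A_l$ with $l<k$, then $P_k-n_l=4^{j_k}+4^{i'}-4^i$ with $i\ne j_k$. This is a base $4$ expansion with digits in $\{-1,0,1,2\}$, and such expansions are unique. It has at most two positive digits, one of them in position $j_k$. So each $l<k$ excludes at most two of the $2k$ values of $j_k$, and we can choose inductively.
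\end{proof}

We construct $x=[0;a_1,a_2,\dots]$, with convergents $x_n=p_n/q_n$ and $a_n>2n$. Let $F_0=\{0\}$. Let $F_{n+1}$ consist of $F_n$ and the fractions
\[
z_{ij}=\frac{ip_{n+1}+jp_n}{iq_{n+1}+jq_n},\qquad1\le i\le n+1,\quad|j|\le n+1.
\]
We also construct $\mu_n\in\Z[1/b]$, starting from $\mu_0=1$, and for each $z\in F_n$ a finite sparse sum equal to $\mu_n(z-x_n)$. When $n$ increases, these sums will only be extended by further terms.

At stage $n$ let $D=(n+1)!\,q_n^2$. Fix $r$ with $b^m\equiv r\pmod D$ for infinitely many $m$, and take $a_{n+1}=(b^m-r)/D$ for a large such $m$. With $s=b^{-m}$,
\[
z_{ij}-x_n=\frac{(-1)^n}{q_n^2(a_{n+1}+q_{n-1}/q_n+j/i)}=\frac{Es}{1+e_{ij}s},
\]
where $E$ and the $e_{ij}$ are integers independent of $m$. Note that $x_{n+1}=z_{10}$. Put
\[
\mu_{n+1}=\mu_n\prod_{i,j}(1+e_{ij}s).
\]
For each $z\in F_n$ and each $z=z_{ij}$, the number $\mu_{n+1}(z-x_{n+1})$ is a polynomial in $s$ whose coefficients lie in $\Z[1/b]$ and do not depend on $m$. Its constant term is $\mu_n(z-x_n)$ in the first case and $0$ in the second. The remaining terms form a sum of $O(1)$ numbers $\pm b^{-P}$ with $P\ge m-O(1)$. For large $m$ we can append these and keep every sum sparse. We may also require $|\mu_{n+1}-\mu_n|<4^{-n-1}$.

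Let $\mu=\lim\mu_n>0$ and $S=x+\mu^{-1}Z$. This set is self-similar and contains $x$. For every $z\in\bigcup F_n$ the number $\mu(z-x)$ is a sparse sum, so $z\in S$ by Lemma \ref{Lsparse}.

Now fix $C$, and suppose $|qx-p|\le C/q$ with $q$ large. Choose $n$ with $q_n/2<q\le q_{n+1}/2$, and write $(p,q)=i(p_n,q_n)+j(p_{n-1},q_{n-1})$. Then
\[
|j|=|pq_n-qp_n|\le Cq_n/q+1/2\le2C+1/2.
\]
If $j=0$, then $p/q=x_n$. Otherwise $q\le2Cq_n$, and since $q_{n-1}/q_n\to0$ we get $1\le i\le2C+1$. In both cases $p/q\in F_n\subset S$. Hence $c(x,S)=\infty$, which proves (a). \qed

\subsection{A set with only irrational segments}
We adapt Khinchin's construction of singular vectors \cite{Kh}; compare \cite{KMW}. The new feature is that the fractal is constructed along with the point. Let
\[
V=\Big\{\sum_{n\ge1}3^{-n}e_n:\ e_n\in\{(0,0),(\pm1,0),(0,\pm1)\}\Big\}
\]
be the Vicsek cross, which satisfies the open set condition. A point of $[-\frac12,\frac12]^2$ lies in $V$ exactly when its coordinates have balanced ternary expansions (digits $0,\pm1$) that are never both nonzero in the same position.

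Every segment in $V$ has a constant coordinate belonging to $\Z[1/3]$. Indeed, suppose the first coordinate varies along the segment. It takes uncountably many values whose expansion is unique and has only finitely many zeros. At these points the second coordinate lies in the countable set $\Z[1/3]$, so it is constant.

For $k=1,2,\dots$ we choose, in this order, a rational $w_k$ with denominator $Q_k$, an integer $T_k$, a rational $m_k$, and an integer $n_k$. Write $\phi_k(z)=m_k(z-w_k)$ and $\eps_k=3^{-n_k}/100$. Let $G_k$ be the set of rationals in $[-1,1]$ with denominator at most $T_k$. We require:
\begin{itemize}
\item[(i)] $T_k\ge Q_k$, $T_k>T_{k-1}$, and $q\psi(q)<1/(2Q_k)$ for $q\ge T_k$;
\item[(ii)] $n_k>n_{k-1}$, $3^{n_k}\ge T_k^2$, and $\phi_k(G_k)\subset3^{-n_k}\Z$;
\item[(iii)] for $k\ge3$: $0<|w_k-w_{k-2}|<\eps_{k-1}$, $|m_k-m_{k-2}|<\eps_{k-1}$, and $\phi_k(z)\ne\phi_{k-2}(z)$ for all $z\in G_k$.
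\end{itemize}
We start with $T_0=n_0=0$, $w_1=w_2=0$ and $m_1,m_2\in(\frac54,\frac74)$. The choices are possible: (ii) can be met for any $m_k$ in the dense set $T_k!\,\Z[1/3]$, and the last part of (iii) excludes only finitely many $m_k$.

For $i=1,2$, let $\xi_i$ and $\mu_i$ be the limits of $w_k$ and $m_k$ along $k\equiv i\pmod2$. Put $\Phi_i(z)=\mu_i(z-\xi_i)$. Then $\mu_i\in[1,2]$, and for $k\equiv i\pmod 2$ and $|z|\le1$,
\begin{equation}\label{close}
|\xi_i-w_k|\le2\eps_{k+1},\qquad|\Phi_i(z)-\phi_k(z)|\le8\eps_{k+1}<\tfrac123^{-n_{k+1}}.
\end{equation}
Let
\[
S=\{z\in\R^2:(\Phi_1(z_1),\Phi_2(z_2))\in V\},\qquad x=(\xi_1,\xi_2)\in S.
\]
The set $S\subset[-1,1]^2$ is generated by five homotheties of ratio $1/3$ which satisfy the open set condition.

Suppose that $z\in\Q\cap[-1,1]$ and $\Phi_i(z)\in\Z[1/3]$. By (ii) and \eqref{close}, $\Phi_i(z)=\phi_k(z)$ for all large $k\equiv i\pmod 2$. This contradicts (iii). So $S$ contains no rational segment, and $x\notin\Q^2$.

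Next let $k\equiv i\pmod2$ and $z\in G_k$, with $|\Phi_i(z)|\le\frac12$. By \eqref{close}, any expansion of $\Phi_i(z)$, truncated at position $n_{k+1}$, equals $\phi_k(z)$. Hence its digits vanish at the positions in $(n_k,n_{k+1}]$. If $z=w_k$, they vanish at all positions up to $n_{k+1}$.

Finally, suppose that $\|x-p/q\|\le\psi(q)$ with $q$ large. Choose $k$ with $T_k\le q<T_{k+1}$, and let $i\equiv k\pmod2$. Then
\[
|p_i/q-w_k|\le\psi(q)+2\eps_{k+1}<1/(qQ_k),
\]
so $p_i/q=w_k$. Both coordinates of $p/q$ belong to $G_l$ for every $l>k$, and their images lie in $[-\frac12,\frac12]$. By the previous paragraph, the $i$th image has zero digits up to position $n_{k+1}$, and on each later block $(n_l,n_{l+1}]$ one of the two images has zero digits. Hence $p/q\in S$, which proves (b). \qed

\section{Open questions}\label{Sopen}

A universal constant exists for analytic curves, but not for analytic manifolds of dimension three. We have not settled the case in between.

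\begin{openquestion}
Is $c(x,M)$ bounded in terms of $d$ alone for real-analytic surfaces $M\subset\R^d$ containing no rational segment?
\end{openquestion}

Our method for the constant relies on a tangent space, so it does not find the optimal constant in Mahler's original setting.

\begin{openquestion}
What is the supremum of $c(x,S)$ over the irrational points of the Cantor set $S$?
\end{openquestion}

\end{document}
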